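# Hasse–Witt invariants and Newton slopes of tame cyclic covers of an arbitrary curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be any smooth projective curve of genus $g$ in characteristic $p$, with no ordinarity assumption. We determine all Newton slopes of every tame character of $X$ branched at $n$ generic points, provided that $n\ge g$ or that the ramification has order at least $\sqrt p$. We answer Tamagawa's question on theta divisors, in a stronger form in which the curve is arbitrary. We compute all generalized Hasse–Witt invariants of component-generic stable curves. Finally, for an arbitrary $n$-pointed stable curve, we show that Yang's maximum is attained at level $p^t-1\ge2$ if and only if $t(p-1)\ge n$.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. Let $X$ be a smooth projective connected curve of genus $g$, with Jacobian $J$, and let $S\subset X$ be finite. Write $\langle\cdot\rangle$ for the fractional part.

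A *character* is a continuous homomorphism $\chi:\pi_1(X\setminus S)\to\overline{\mathbb F}_p^\times$. Its order $m$ is prime to $p$, and it defines a connected cyclic cover $\pi:Y\to X$. Its *generalized Hasse–Witt invariant* is the dimension of an eigenspace:
$$\gamma(\chi)=\dim\big(H^1_{\text{ét}}(Y,\mathbb F_p)\otimes k\big)^\chi .$$
At a point $x$ with local parameter $z$, the line bundle $L_\chi=(\pi_*\mathcal O_Y)^\chi$ is formally generated by $z^{a_x}$ for some $a_x\in[0,1)\cap\frac1m\mathbb Z$. We call the $a_x$ the *exponents* of $\chi$. Put
$$s(\chi)=\sum_x a_x=-\deg L_\chi,\qquad s_i=s(\chi^{p^i})=\sum_x\langle p^ia_x\rangle,\qquad f_i=g-1+s_i .$$

Suppose that $\chi\ne1$ has $n$ branch points, and let $t$ be the order of $p$ modulo $m$. The $\chi$-part of $H^1_{\rm cris}(Y)$ has rank $r=2g-2+n$. Let $\lambda_1\le\dots\le\lambda_r$ be the slopes of $F^t$ on it, divided by $t$. We call $\chi$ **$\mu$-ordinary** if
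$$\lambda_d=\frac1t\,\#\{0\le i<t: f_i<d\}\qquad(1\le d\le r).$$
This is the lowest Newton polygon compatible with the $f_i$. Since $\gamma(\chi)$ is the number of zero slopes, a $\mu$-ordinary character satisfies
$$\gamma(\chi)=g-1+\min_i s_i .$$

The invariant $\gamma(\chi)$ is defined in the same way for a character of the admissible fundamental group of a pointed stable curve of type $(g,n)$. In that setting $s(\chi)$ is the sum of the exponents at the marked points. For $\chi\ne1$ one has $\gamma(\chi)\le\gamma^{\max}$, where $\gamma^{\max}=g-1$ if $n=0$ and $\gamma^{\max}=g+n-2$ otherwise.

### Previous results

**Generic curves.** Nakajima [N] proved that prime-to-$p$ cyclic étale covers of the generic curve are ordinary. Yang's first main theorem [Y1, Theorem 1.1] concerns *component-generic* stable curves, whose pointed normalized components are generic. Under restrictions on the dual graph, it gives $\gamma(\chi)=\gamma^{\max}$ when $n=0$ or all $s_i$ equal $n-1$. In [Y2], Yang characterized the new-ordinary cyclic covers of the generic smooth pointed curve.

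In genus zero, Bouw [Bo] computed the generic $\gamma(\chi)$ under hypotheses such as $p$ large. Lin, Mantovan and Singhal [LMS] proved generic $\mu$-ordinarity for $n\le5$ and large $p$. Blache [Bl] recently proved it in genus zero for all $n$ and $p$.

**Arbitrary curves.** Raynaud [R] and Tamagawa [T] constructed theta divisors for $s(\chi)=0$ and $s(\chi)=1$. Tamagawa asked whether the theta divisor exists on the generic pointed curve whenever $s_i\ge s_0$ for all $i$. See [Y1, §2.4] for this question; the case $s_0=n-1$ is settled in [Y1].

Yang's second main theorem [Y1, Theorem 1.2] shows that, on every pointed stable curve, $\gamma^{\max}$ is attained at some large level $p^t-1$. He also treats certain prescribed ramification divisors [Y1, Y3]. The counting argument in [T, Y1] requires the level to exceed $3^{g-1}g!$.

### New results

Let $\bar K$ be an algebraic closure of $k(X^n)$, and let $x_1,\dots,x_n\in X(\bar K)$ be the tautological points. Thus the points are generic, while $X$ is fixed.

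**Theorem A.** *Let $X$ be any smooth projective connected curve of genus $g$ over $k$, and let $n\ge0$. Let $\chi\neq1$ be any character of $X_{\bar K}\setminus\{x_1,\dots,x_n\}$ that is ramified at every $x_j$. Let $m$ be its order and $e$ the least common multiple of its ramification indices. Then $\chi$ is $\mu$-ordinary in each of the following cases:*

- *(a) $e^2\ge p$;*
- *(b) $n\ge g$;*
- *(c) every connected cyclic étale cover of $X$ of degree dividing $m$ is ordinary.*

The main cases are (a) and (b), in which $X$ may, for example, be supersingular. They cover all ramified characters if $p\le3$ or $g\le2$. The case $g=0$ is Blache's theorem, which we do not use.

By Nakajima's theorem, (c) shows that **every nontrivial character of the generic smooth pointed curve of any type is $\mu$-ordinary**. I do not know whether the conclusion of Theorem A can fail for a ramified character outside (a)–(c).

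The next result has no such exceptions. Theta divisors are recalled in §2.

**Theorem B.** *Let $X$ be any smooth projective connected curve, and let $q=p^t$. Let $0\le d_1,\dots,d_n<q-1$ be integers with sum divisible by $q-1$, and put $s_i=\sum_j\langle p^id_j/(q-1)\rangle$. If $s_i\ge s_0$ for all $i$, then the Raynaud–Tamagawa theta divisor of $(q,\sum d_jy_j)$ exists for all $(y_j)$ in a dense open subset of $X^n$.*

The condition is also necessary [T, Lemma 2.15]. So Tamagawa's question has an affirmative answer, and only the points need to be generic.

For a pointed stable curve, let $X_v$ be its normalized components, marked by the marked points and the branches of the nodes. Let $\chi_v$ be the restriction of $\chi$ to $X_v$. The following formula removes both the condition on the ramification and the condition on the dual graph from Yang's first theorem.

**Corollary C.** *For every component-generic pointed stable curve of genus $g$ and every character $\chi\ne1$,*
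$$\gamma(\chi)=g-1+s(\chi)-\sum_v\Big(s(\chi_v)-\min_i s(\chi_v^{p^i})\Big).$$

Our last result makes Yang's second theorem sharp.

**Theorem D.** *Consider any pointed stable curve of type $(g,n)$. Let $m\ge2$ be prime to $p$, and suppose that $m+1$ is a power of $p$ or that $m\ge g(p-1)$.*

1. *If $n\le1$, at least $m^g-1\geq 1$ nontrivial characters satisfy $\chi^m=1$ and $\gamma(\chi)=\gamma^{\max}$.*
2. *If $n\ge2$, prescribe $a_x\in[0,1)\cap\frac1m\mathbb Z$ at the marked points. A nontrivial character with these exponents, with $\chi^m=1$ and $\gamma(\chi)=\gamma^{\max}$, exists if and only if $\sum_x\langle p^ia_x\rangle=n-1$ for all $i$. There are then at least $m^g$ such characters.*
3. *If $m=p^t-1$, then $\gamma^{\max}$ is attained by a nontrivial character with $\chi^m=1$ if and only if $t(p-1)\ge n$.*

The condition in (3) is independent of the genus and of the curve.

There are two main tools. One is a bound for torsion points on divisors (§3). The other is a rank estimate for the Cartier operator, obtained by differentiating with respect to the branch points (§4).

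## 2. Preliminaries

**Kummer theory** (see [T, §3]). Fix $m$ prime to $p$ and numbers $a_x\in[0,1)\cap\frac1m\mathbb Z$ with integral sum. The map $\chi\mapsto L_\chi$ identifies the characters with $\chi^m=1$ and exponents $(a_x)$ with the $m$-th roots of $\mathcal O(-\sum ma_x\,x)$. These form a coset of $J[m]$.

If $\eta$ is unramified, then $L_{\chi\eta}=L_\chi\otimes L_\eta$. For $u\ge1$,
$$L_{\chi^u}=L_\chi^u\Big(\sum_x\lfloor ua_x\rfloor x\Big).\tag{2.1}$$
Frobenius maps $H^1(L_{\chi^{p^i}})$ to $H^1(L_{\chi^{p^{i+1}}})$, and $\gamma(\chi)$ is the stable rank of $F^t$ on $H^1(L_\chi)$. If $\chi\ne1$, then $h^1(L_{\chi^{p^i}})=f_i$. Characters and their invariants are unchanged by extension of the algebraically closed ground field.

**Theta divisors.** Let $q>1$ be a power of $p$, and let $F_q:X\to X^{(q)}$ be the relative Frobenius. Base change $L\mapsto L^{(q)}$ is an isomorphism of Picard groups. Let $E$ be an effective divisor of degree $s(q-1)$ with all multiplicities less than $q$. Then
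$$B_{q,E}=F_{q*}\mathcal O(E)/\mathcal O_{X^{(q)}}$$
is a vector bundle of rank $q-1$. For $L$ of degree $-s$ there is an exact sequence
$$0\to L^{(q)}\to F_{q*}(L^q(E))\to B_{q,E}\otimes L^{(q)}\to0,$$
whose last term has Euler characteristic zero.

Call $L$ *acyclic for $(q,E)$* if that term has no cohomology. Equivalently, the $q$-th power maps $H^j(L)\to H^j(L^q(E))$ are bijective for $j=0,1$. One says that *the theta divisor of $(q,E)$ exists* if some $L$ is acyclic. We use two published results.

- **(T1)** [R, Proposition 1.8.1] If the theta divisor exists, the points $L^{(q)}$ with $L$ not acyclic form the support of an effective divisor on $\operatorname{Pic}^{-s}(X^{(q)})$. Its class is $q-1$ times the principal polarization.
- **(T2)** [R, Théorème 4.1.1], [T, Theorem 2.5] The theta divisor exists if $s\le1$.

The extreme case $E=(q-1)x$ of (T2) reduces to $s=0$, since $B_{q,E}$ is then a twist of $B_{q,0}$.

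Let $\Theta_X\subsetneq J$ be the closed set of those $N$ for which $N^{-1}$ is not acyclic for $(p,0)$. Its formation commutes with extension of $k$. By Serre duality, if $N\notin\Theta_X$, the Cartier operator
$$C:H^0(\Omega\otimes N^p)\to H^0(\Omega\otimes N)\quad\text{is bijective.}\tag{2.2}$$

## 3. Torsion points outside a divisor

For $c=1$ over $\mathbb C$, the following bound was conjectured in [APS] and proved by Pareschi [P].

**Lemma 3.1.** *Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g$ over $k$, and let $m$ be prime to $p$. Let $Z$ be an effective divisor algebraically equivalent to $c\Theta$, where $0<c<m^2$. Then every coset of $A[m]$ has at least $(m^2-c)^g$ points outside $Z$.*

*Proof.* Write the coset as $\Sigma=[m]^{-1}(y)$. We have $[m]_*\mathcal O_A=\bigoplus_\eta\eta$, where $\eta$ runs over $\operatorname{Pic}^0(A)[m]$. Let $\mathcal L$ be a general translate of $\mathcal O(\Theta)$. Each space $H^0(\mathcal L\otimes\eta)$ is then spanned by one section, which does not vanish at $y$.

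By the projection formula, the restriction map
$$H^0(A,[m]^*\mathcal L)\to H^0(\Sigma,[m]^*\mathcal L|_\Sigma)$$
is the direct sum of the evaluation maps $H^0(\mathcal L\otimes\eta)\to(\mathcal L\otimes\eta)|_y$. It is therefore an isomorphism.

The bundle $([m]^*\mathcal L)(-Z)$ has class $(m^2-c)\Theta$, so its space of sections has dimension $(m^2-c)^g$. This space injects into the space of sections on $\Sigma$ that vanish on $\Sigma\cap Z$. The latter has dimension $\#(\Sigma\setminus Z)$. ∎

**Corollary 3.2.** *Suppose that the theta divisor of $(q,E)$ exists, and let $m$ be prime to $p$. In every coset of $J[m]$ in $\operatorname{Pic}^{-s}(X)$:*

1. *at least $(m^2-q+1)^g$ elements are acyclic, if $m^2\ge q$;*
2. *at most $g(q-1)m^{2g-2}$ elements are not acyclic.*

*Proof.* Both statements are clear for $g=0$, so let $g\geq1$. Part (1) follows from (T1) and Lemma 3.1. If $m^2\ge q$, part (2) follows from (1) by Bernoulli's inequality. Otherwise the bound in (2) is at least $m^{2g}$. ∎

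## 4. Differentiating with respect to the branch points

Let $K\subset\bar K$ be the separable closure of $k(X^n)$. In this section line bundles are defined over $K$, and spaces of sections are taken over $\bar K$. A subspace is *rational* if it is defined over $K$.

For $I\subset\{1,\dots,n\}$ put $x_I=\sum_{j\in I}x_j$. For a space of sections $\Lambda$ and an effective divisor $E$, let $\Lambda(-E)$ be the subspace of sections vanishing on $E$.

Choose a separating element $z\in k(X)$ and put $\xi_j=z(x_j)$. Then $z-\xi_j$ is a uniformizer at $x_j$, and $K$ is separable algebraic over $k(\xi_1,\dots,\xi_n)$. Extend the derivation $\partial_j=\partial/\partial\xi_j$ of $K$ to $K(X)$ by letting it kill $k(X)$. It preserves the local rings of $X_K$ and commutes with $\partial_z=d/dz$.

Let $M$ be a line bundle on $X_K$, with a nonzero meromorphic section $\sigma$. On sections of $\Omega\otimes M^p$ defined over $K$, set
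$$\partial_j(u\,dz\otimes\sigma^p)=(\partial_ju)\,dz\otimes\sigma^p .$$
This is independent of $\sigma$, because derivations kill $p$-th powers. It is also unchanged if $dz$ is replaced by any nonzero differential defined over $k$. Hence $\partial_j$ preserves regular sections. Since $\partial_j(z-\xi_i)=-\delta_{ij}$, we have
$$\begin{aligned}
\operatorname{ord}_{x_i}(\partial_j\omega)&\ge\operatorname{ord}_{x_i}\omega&&\text{if } i\ne j,\\
\operatorname{ord}_{x_j}(\partial_j\omega)&=\operatorname{ord}_{x_j}\omega-1&&\text{if }0<\operatorname{ord}_{x_j}\omega<p.
\end{aligned}\tag{4.1}$$
Lowering multiplicities by differentiating in parameter directions is a familiar device in characteristic zero; see [EKL]. Here it gives an exact formula.

**Lemma 4.1.** *Let $\Lambda\subset H^0(\Omega\otimes M^p)$ be a rational subspace whose $K$-form is stable under all $\partial_j$. Let $E=\sum h_jx_j$ with $0\le h_j\le p$. Then there is a subset $I$ such that*
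$$\dim\Lambda(-E)=\dim\Lambda(-px_I)-\sum_{j\notin I}h_j .$$

*Proof.* We may work over $K$. Let $I$ be the set of $j$ such that every element of $\Lambda(-E)$ vanishes to order at least $p$ at $x_j$. Then $\Lambda(-E)$ is the kernel of the jet map
$$\Lambda(-px_I)\longrightarrow\bigoplus_{j\notin I}(\Omega\otimes M^p)|_{h_jx_j}.$$
It suffices to show that this map is surjective.

Fix $j\notin I$, and choose $\omega\in\Lambda(-E)$ whose order $\nu$ at $x_j$ satisfies $h_j\le\nu<p$. By (4.1), the sections $\omega,\partial_j\omega,\dots,\partial_j^\nu\omega$ lie in $\Lambda(-px_I)$ and map to zero in every summand other than the $j$-th. Their orders at $x_j$ are $\nu,\nu-1,\dots,0$. So their images span the $j$-th summand. ∎

Let $s=\deg M$, and assume $0\le s\le n$. We say that $M$ satisfies **(R)** if
$$M(-x_I)\notin\Theta_X\quad\text{whenever }|I|=s.$$
Call a subspace $W\subset H^0(\Omega\otimes M)$ **thin** if it is rational and $W(-x_I)=0$ whenever $|I|=s$. The zero subspace is thin, and so is every rational subspace of a thin subspace.

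**Proposition 4.2.** *Suppose that $M$ satisfies (R) and that $W\subset H^0(\Omega\otimes M)$ is thin. Let $E=\sum h_jx_j$ with $0\le h_j\le p-1$, and suppose that $M_+=M^p(-E)$ has degree $s_+\in[0,n]$. Then*
$$W_+=\{\omega\in H^0(\Omega\otimes M_+):C\omega\in W\}$$
*is thin, and $\dim W_+\le\max(0,\ \dim W+s_+-s)$.*

*Proof.* Let $\Lambda=C^{-1}(W)\subset H^0(\Omega\otimes M^p)$, so that $W_+=\Lambda(-E)$. The Cartier operator is given by
$$C(u\,dz\otimes\sigma^p)=(-\partial_z^{p-1}u)^{1/p}\,dz\otimes\sigma.$$
Choose a basis $w_l\,dz\otimes\sigma$ of $W$ defined over $K$. Then $\Lambda$ is cut out by the condition that $\partial_z^{p-1}u$ lie in the linear span of the $w_l^p$. This is a linear condition defined over $K$. It is preserved by $\partial_j$, which commutes with $\partial_z$ and kills each $w_l^p$. So $W_+$ is rational, and Lemma 4.1 applies to $\Lambda$.

If $|I|=s$, then (R) and (2.2) show that $C$ maps $\Lambda(-px_I)$ injectively into $W(-x_I)=0$. Hence
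$$\Lambda(-px_I)=0\qquad\text{if }|I|\ge s.\tag{4.2}$$

If $|I|<s$, enlarge $I$ to a set of size $s$. By (4.2), an element of $\Lambda(-px_I)$ is determined by its first $p$ Taylor coefficients at each of the $s-|I|$ added points. Compute these with $\sigma$ a local generator of $M$. For an element of $\ker C$, the coefficient of $(z-\xi_j)^{p-1}$ vanishes. Since $C$ maps $\Lambda$ into $W$, we obtain the two bounds
$$\dim\Lambda(-px_I)\le p(s-|I|),\tag{4.3}$$
$$\dim\Lambda(-px_I)\le(p-1)(s-|I|)+\dim W.\tag{4.4}$$

To prove thinness, let $|I'|=s_+$. The divisor $E+x_{I'}$ has degree $ps$ and multiplicities at most $p$. Apply Lemma 4.1 to it, obtaining a set $I$. Its multiplicities outside $I$ sum to at least $p(s-|I|)$. So (4.2) or (4.3) gives $W_+(-x_{I'})=\Lambda(-E-x_{I'})=0$.

To bound the dimension, apply Lemma 4.1 to $E$. If the resulting set has $|I|\ge s$, then $W_+=0$. Otherwise, note that
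$$\sum_{j\notin I}h_j\ge ps-s_+-(p-1)|I|=(p-1)(s-|I|)+s-s_+ .$$
Together with (4.4), this gives $\dim W_+\le\dim W+s_+-s$. ∎

## 5. From the Cartier operator to Newton slopes

We first recall standard facts, valid for any nontrivial character of a smooth curve (see [O]). Put $\mathcal H=H^1_{\rm cris}(Y)$ and $H=\mathcal H/p=H^1_{\rm dR}(Y)$. We have $FV=VF=p$ on $\mathcal H$. On $H$,
$$\ker F=\operatorname{im}V=H^0(\Omega_Y),\qquad\ker V=\operatorname{im}F,$$
and $V$ restricts to the Cartier operator on $H^0(\Omega_Y)$. The Poincaré pairing satisfies $(Fa,b)=(a,Vb)^p$, and $H^0(\Omega_Y)$ is its own annihilator.

Let $H_i$ and $H_i'$ be the eigenspaces of $\chi^{p^i}$ and $\chi^{-p^i}$. They are dual to each other and have dimension $r$. Their subspaces $P_i$ and $P'_i$ of regular differentials are each other's annihilators, and $\dim H_i/P_i=\dim P_i'=f_i$. Writing $M_\psi=L_\psi^{-1}$, we have
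$$P_i'=H^0(\Omega\otimes M_{\chi^{p^i}}),\qquad P_i=H^0(\Omega\otimes M_{\chi^{-p^i}}).$$
Replacing $\chi$ by $\chi^{-1}$ interchanges the primed and unprimed spaces.

**Proposition 5.1.** *Let $\chi\ne1$ be a character of $X_{\bar K}\setminus\{x_1,\dots,x_n\}$ ramified at every $x_j$. If $M_\psi$ satisfies (R) for all $\psi=\chi^{\pm p^i}$, then $\chi$ is $\mu$-ordinary.*

*Proof.* Multiplication by $m$ on the Picard scheme is étale, so $L_\chi$ is defined over $K$. By (2.1), so is $Y$, with its group action. Thus all the spaces above, and the pairing, are defined over $K$. Absolute Frobenius preserves $H^1_{\rm dR}(Y_K/K)$, so $F$ takes rational subspaces to rational subspaces.

**Step 1: propagating transversality.** For a subspace $U\subset H_i$ of dimension $d$, put
$$W(U)=U\cap P_i,\qquad W'(U)=U^\perp\cap P_i'=(U+P_i)^\perp .$$
Then
$$\dim W'(U)-\dim W(U)=f_i-d.\tag{5.1}$$
Call $U$ *transversal* if one of these two spaces is zero. Call it *good* if it is rational and transversal and both spaces are thin. Define a subspace of $H_{i+1}$ by
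$$U^+=\begin{cases}F(U)&\text{if }d\le f_i,\\ V^{-1}(U)&\text{if }d>f_i.\end{cases}$$
We claim that if $U$ is good, then $U^+$ is good and has dimension $d$.

Suppose first that $d\le f_i$. By (5.1), $W(U)=0$ and $\dim W'(U)=f_i-d$. Hence $U^+=F(U)$ is rational of dimension $d$. Since $(FU)^\perp=V^{-1}(U^\perp)$,
$$W'(U^+)=\{\omega\in P'_{i+1}:C\omega\in W'(U)\}.$$
By (2.1), Proposition 4.2 applies with $M=M_{\chi^{p^i}}$ and $M_+=M_{\chi^{p^{i+1}}}$. It shows that $W'(U^+)$ is thin and has dimension at most $\max(0,f_{i+1}-d)$. By (5.1), $U^+$ is transversal.

Since $VF=0$, the rational subspace $W(U^+)$ lies in the kernel of $C$ on $P_{i+1}$. This kernel is thin, by Proposition 4.2 with $M=M_{\chi^{-p^i}}$ and $W=0$. So $U^+$ is good.

Now suppose that $d>f_i$. Then $U^\perp$ is good for $\chi^{-1}$, its dimension is $r-d<r-f_i=\dim H_i'/P_i'$, and $(U^+)^\perp=F(U^\perp)$. The first case, applied to $\chi^{-1}$, proves the claim.

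**Step 2: exterior powers.** We use divided exterior powers of Frobenius, as in [K, GN]. Let $\mathcal H_i\subset\mathcal H$ be the eigenspace lifting $H_i$. It has a basis of which $r-f_i$ members lie in $V\mathcal H_{i+1}$. Therefore
$$\phi_i=p^{-\max(0,d-f_i)}\textstyle\bigwedge^dF:\ \bigwedge^d\mathcal H_i\to\bigwedge^d\mathcal H_{i+1}$$
is integral. The smallest slope of $\bigwedge^dF^t$ on any $\bigwedge^d\mathcal H_i$ is $t(\lambda_1+\dots+\lambda_d)$. It follows that
$$\lambda_1+\dots+\lambda_d\ \ge\ \frac1t\sum_{i=0}^{t-1}\max(0,d-f_i).\tag{5.2}$$
Equality holds if a composite of $t$ consecutive maps $\phi_i$ is not nilpotent modulo $p$.

If $U\subset H_i$ is transversal of dimension $d$, then $\phi_i$ modulo $p$ maps the line $\bigwedge^dU$ onto $\bigwedge^dU^+$. This is clear for $d\le f_i$. For $d>f_i$, lift a basis of $U$ to elements
$$u_1,\dots,u_{f_i},\ Vv_1,\dots,Vv_{d-f_i},$$
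where the $Vv_l$ lift a basis of $U\cap P_i$. The map $\phi_i$ sends their wedge product to
$$Fu_1\wedge\dots\wedge Fu_{f_i}\wedge v_1\wedge\dots\wedge v_{d-f_i}.$$
The $Fu_l$ reduce to a basis of $F(H_i)=\ker(V|H_{i+1})$. So these $d$ factors reduce to a basis of $V^{-1}(U)$, as required.

**Step 3: equality in (5.2).** Equality is trivial for $d=0$. For $d=r$ it follows by taking $U=H_i$.

Let $d=f_i$ for some $i$. Choose a rational complement $U_i$ of $P_i$ in $H_i$. It is good, because $W(U_i)=W'(U_i)=0$. Put $U_{j+1}=U_j^+$ for $j\ge i$. By Step 1, every $U_j$ is transversal of dimension $d$. In particular $U_{i+t}$ is again a complement of $P_i$, so
$$U_{i+t+1}=F(H_i)=U_{i+1}.$$
By Step 2, $\phi_{i+t}\circ\dots\circ\phi_{i+1}$ modulo $p$ maps the line $\bigwedge^dU_{i+1}$ onto itself. So equality holds in (5.2) for this $d$.

The right side of (5.2) is linear in $d$ between consecutive elements of $\{0,r,f_0,\dots,f_{t-1}\}$, and the left side is convex. Hence equality holds for all $d$. Taking successive differences shows that $\chi$ is $\mu$-ordinary. ∎

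## 6. Proofs of Theorems A and B

### Proof of Theorem A

We verify the hypothesis of Proposition 5.1. If $g=0$, then $\Theta_X$ is empty, so assume $g\ge1$.

Fix $\psi=\chi^{\pm p^i}$. Its exponents $a_j\in(0,1)$ have least common denominator $e$. Fix $I$ with $|I|=s(\psi)$, and put $N=M_\psi(-x_I)$. We must show that $N\notin\Theta_X$.

Put $b_j=e(a_j-1)$ for $j\in I$ and $b_j=ea_j$ otherwise. These integers satisfy
$$b_j\ne0,\qquad\sum_j b_j=0,\qquad\gcd(e,b_1,\dots,b_n)=1.$$
The character $\psi^e$ is unramified, so $\tau=M_{\psi^e}$ lies in $J[m/e]$ and is defined over $k$. Define
$$\beta:X^n\to J,\qquad(y_j)\mapsto\tau\otimes\mathcal O\Big(\sum_j b_jy_j\Big).$$
By (2.1), $N^e=\beta(x_1,\dots,x_n)$.

Let $T\to X^n$ be the pullback along $\beta$ of the étale $J[e]$-torsor $[e]:J\to J$. The pullback of $[e]$ along an Abel–Jacobi embedding $\iota:X\to J$ is connected [M, §9]. Therefore the restriction of $T$ to a $j$-th coordinate curve has monodromy group $b_jJ[e]$. These subgroups generate $J[e]$. So $T$ is connected, and being smooth it is irreducible.

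The point $(x_1,\dots,x_n,N)$ lies over the generic point of $X^n$, so it is a geometric generic point of $T$. If $N\in\Theta_X$, the whole image of $T$ in $J$ therefore lies in $\Theta_X$:
$$[e]^{-1}\big(\beta(X^n)\big)\subset\Theta_X.\tag{6.1}$$
Taking all $y_j$ equal shows that the left side contains the coset $[e]^{-1}(\tau)$ of $J[e]$. We now rule out (6.1) in each case.

**(a)** By Corollary 3.2(1) with $(q,E)=(p,0)$, no coset of $J[e]$ lies in $\Theta_X$.

**(b)** The set $\beta(X^n)$ is a translate of the sum of the $n$ curves $b_j\iota(X)$. Each of these contains $0$ and generates $J$. Adding such a curve to a proper irreducible closed subset $Z\subset J$ increases its dimension. Indeed, otherwise the sum would equal $Z$, and $Z$ would be stable under all of $J$. Since $n\ge g$, the map $\beta$ is surjective. So (6.1) contradicts $\Theta_X\ne J$.

**(c)** The coset $[e]^{-1}(\tau)$ lies in $J[m]$. For $L\in J[m]$, the maps $H^j(L)\to H^j(L^p)$ are components of Frobenius on the étale cover defined by $L$. This cover is ordinary, so the maps are bijective. Hence $J[m]\cap\Theta_X=\emptyset$. ∎

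### Proof of Theorem B

Acyclicity is an open condition on the pair $((y_j),L)$, so it suffices to treat $D=\sum d_jx_j$ over $\bar K$. Discard the points with $d_j=0$. By (T2) we may assume $s_0\ge1$.

Choose a character $\chi$ with $\chi^{q-1}=1$ and exponents $d_j/(q-1)$. Let $\ell\nmid p(q-1)$ be prime, and let $\eta$ run over the $\ell^{2g}$ unramified characters with $\eta^\ell=1$. Every $(\chi\eta)^{\pm p^i}$ has the form $\psi\eta^u$, where $u\in(\mathbb Z/\ell)^\times$ and $\psi$ is one of the at most $2t$ characters $\chi^{\pm p^i}$.

For fixed $\psi$, $u$ and $I$, Corollary 3.2(2) shows that $M_{\psi\eta^u}(-x_I)\in\Theta_X$ for at most $g(p-1)\ell^{2g-2}$ choices of $\eta$. Thus the hypothesis of Proposition 5.1 fails for at most
$$2t\cdot2^n(\ell-1)\,g(p-1)\,\ell^{2g-2}$$
of the characters $\chi\eta$. For large $\ell$ this is less than $\ell^{2g}$. So some $\chi'=\chi\eta$ is $\mu$-ordinary.

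Put $L=L_{\chi'}$. Since $s_0=\min_i s_i$, we have $\gamma(\chi')=g-1+s_0=h^1(L)$. Every iterate of Frobenius is therefore injective on $H^1(L)$. By (2.1), the $t$-th iterate is the map $H^1(L)\to H^1(L^q(D))$. Both bundles have degree $-s_0<0$, so this map is bijective and neither bundle has sections. Hence $L$ is acyclic for $(q,D)$. ∎

## 7. Stable curves

For any character of a smooth curve, including the trivial one, put
$$\delta(\chi)=h^1(L_\chi)-\gamma(\chi)\ge0 .$$
This is the dimension of the nilpotent part of Frobenius on $H^1(L_\chi)$. The next lemma is a numerical form of the reduction to components in [Y1, §3].

**Lemma 7.1.** *For a nontrivial character of a pointed stable curve $X$ of genus $g$,*
$$\gamma(\chi)=g-1+s(\chi)-\sum_v\delta(\chi_v).$$

*Proof.* Let $Y\to X$ be the associated admissible cover, with group $G$, and let $\tilde Y$ be the normalization of $Y$. Ordering the branches at each node of $X$ gives an exact sequence
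$$0\to H^0(\mathcal O_Y)\to H^0(\mathcal O_{\tilde Y})\to k^{\operatorname{Sing}Y}\to H^1(\mathcal O_Y)\to H^1(\mathcal O_{\tilde Y})\to0,$$
compatible with $G$ and with Frobenius. Frobenius is bijective on the first three terms. Moreover $H^j(\mathcal O_{\tilde Y})^\chi=\bigoplus_vH^j(X_v,L_{\chi_v})$. So the nilpotent part of $H^1(\mathcal O_Y)^\chi$ has dimension $\sum_v\delta(\chi_v)$.

Suppose that the cover is unramified over $\nu_0$ nodes of $X$ and ramified over the other $\nu_1$. As $\chi$ is faithful on $G$, the $\chi$-part of $k^{\operatorname{Sing}Y}$ has dimension $\nu_0$. The two exponents at a ramified node sum to $1$, so $\sum_vs(\chi_v)=s(\chi)+\nu_1$. Also $H^0(\mathcal O_Y)^\chi=0$. Writing $g_v$ for the genus of $X_v$, Riemann–Roch gives
$$\dim H^1(\mathcal O_Y)^\chi=\nu_0+\sum_v\big(g_v-1+s(\chi_v)\big)=g-1+s(\chi).\qquad∎$$

### Proof of Corollary C

Each pointed curve $X_v$ is generic. Its connected prime-to-$p$ cyclic étale covers, including $X_v$ itself, are ordinary. This is [N, Proposition 4] in genus at least two, and is clear in genus at most one.

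Thus $\delta(\chi_v)=0$ if $\chi_v=1$. If $\chi_v\ne1$, forget the marked points where it is unramified. After extension of the ground field, Theorem A(c) applies and gives
$$\delta(\chi_v)=s(\chi_v)-\min_is(\chi_v^{p^i}).$$
Now use Lemma 7.1. ∎

### Proof of Theorem D

We first treat one smooth component.

**Lemma 7.2.** *Let $X$ be any smooth curve of genus $g$, with arbitrary marked points, and let $m$ be as in Theorem D. Fix exponents $a_x\in[0,1)\cap\frac1m\mathbb Z$ such that $s=\sum_x\langle-p^ia_x\rangle$ is independent of $i$ and equals $0$ or $1$. Then at least $m^g$ characters with these exponents satisfy $\chi^m=1$ and $\delta(\chi)=0$.*

*Proof.* Put $\psi=\chi^{-1}$. We first show that $\delta(\chi)=0$ if and only if $\delta(\psi)=0$. We may assume $\chi\ne1$, and we use the notation from the start of §5. All the $f_i$ are equal, so $\delta(\chi)=0$ means that
$$H_{i+1}=F(H_i)\oplus P_{i+1}\quad\text{for all }i.$$
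Taking annihilators turns this into $H'_{i+1}=F(H'_i)\oplus P'_{i+1}$ for all $i$, which means $\delta(\psi)=0$. It therefore suffices to count the $\psi$ with $\delta(\psi)=0$.

Suppose that $m=q-1$ with $q$ a power of $p$. Put $E=\sum m\langle-a_x\rangle x$. The theta divisor of $(q,E)$ exists by (T2), and $L_\psi^q(E)=L_\psi$ by (2.1). So $\delta(\psi)=0$ whenever $L_\psi$ is acyclic. Since $m\ge2$, Corollary 3.2(1) gives at least $(m^2-m)^g\ge m^g$ such $\psi$.

Suppose instead that $m\ge g(p-1)$. Let $t\le m-1$ be the order of $p$ modulo $m$, and put
$$E_i=\sum_x\big\lfloor p\langle-p^ia_x\rangle\big\rfloor x .$$
This divisor has degree $s(p-1)$, so (T2) applies to $(p,E_i)$. By (2.1), $\delta(\psi)=0$ if $L_{\psi^{p^i}}$ is acyclic for $(p,E_i)$ for all $0\le i<t$.

As $\psi$ varies, each $L_{\psi^{p^i}}$ runs once through a coset of $J[m]$. By Corollary 3.2(2), at most $(m-1)g(p-1)m^{2g-2}$ characters are excluded. If $g=0$, none is excluded. If $g\ge1$, at least $m^{2g-1}\ge m^g$ remain. ∎

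**Necessity in (2).** The group $H^1_{\text{ét}}(Y,\mathbb F_p)$ is a representation over $\mathbb F_p$, so $\gamma(\chi)=\gamma(\chi^{p^i})$. By Lemma 7.1,
$$\gamma(\chi)\le g-1+s(\chi^{p^i})\le g+n-2 .$$
Hence $\gamma(\chi)=\gamma^{\max}$ forces $s(\chi^{p^i})=n-1$ for all $i$.

**Existence in (1) and (2).** We first assign exponents to the branches of the nodes. In case (1), take all exponents to be zero.

In case (2), the hypothesis forces every $a_x$ to be nonzero. So for each $i$ the numbers $\langle-p^ia_x\rangle$ are positive and sum to $1$. Choose a spanning tree of the dual graph. Give exponent zero to both branches of each node outside the tree. To a branch of a node in the tree, give the exponent $\langle\sum_{x\in A}a_x\rangle$, where $A$ is the set of marked points on the opposite side of that node in the tree. The two exponents at each node then have integral sum.

On a component $X_v$, these sets $A$, together with the individual marked points on $X_v$, partition the set of all marked points. Some parts may be empty. If one part is the whole set, all exponents on $X_v$ vanish. Otherwise each part $A$ satisfies
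$$\Big\langle-p^i\sum_{x\in A}a_x\Big\rangle=\sum_{x\in A}\langle-p^ia_x\rangle,$$
because the right side is less than $1$. These numbers sum to $1$ over all parts.

Since $g_v\le g$, Lemma 7.2 applies to every component. It gives at least $m^{g_v}$ choices of $\chi_v$ with the assigned exponents, $\chi_v^m=1$ and $\delta(\chi_v)=0$.

For any such choices, the corresponding $\mu_m$-covers have inverse local monodromies at the two branches of each node. They therefore glue to a possibly disconnected admissible $\mu_m$-cover. This gives a character $\chi$ with $\chi^m=1$ and the chosen restrictions $\chi_v$.

The dual graph has first Betti number $b=g-\sum g_v$. Multiplying $\chi$ by any of the $m^b$ characters of the graph with values in $\mu_m$ leaves the $\chi_v$ unchanged. We obtain at least $m^g$ distinct characters. All are nontrivial in case (2), and at most one is trivial in case (1). By Lemma 7.1, each nontrivial one has $\gamma(\chi)=\gamma^{\max}$. In case (1), stability gives $g\ge1$, so $m^g-1\geq1$.

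**Part (3).** For $n\le1$ this follows from (1). Let $n\ge2$. By (2), with $c_x=m(1-a_x)$, the maximum is attained exactly when there are $n$ integers $0<c_x<m$ such that
$$\sum_x\langle p^ic_x/m\rangle=1\quad\text{for all }i.\tag{7.1}$$
The $t$ base-$p$ digits of $c_x$ are the numbers $p\langle p^ic_x/m\rangle-\langle p^{i+1}c_x/m\rangle$ for $0\le i<t$. If (7.1) holds, the digits of all the $c_x$ therefore sum to $t(p-1)$. Each $c_x$ has a nonzero digit, so $n\le t(p-1)$.

Conversely, suppose that $n\le t(p-1)$. Take $p-1$ copies of each of $1,p,\dots,p^{t-1}$, and divide them into $n$ nonempty groups. Let the $c_x$ be the sums of the groups. They satisfy $0<c_x<m$ and add up to $m$ without carries. Multiplication by $p$ modulo $m$ permutes the digits cyclically, so (7.1) holds. ∎
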